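\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}

\title{Exact Solvability of Quantum Superintegrable Systems\\
with Algebraic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a maximally superintegrable Schr\"odinger operator with algebraic
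coefficients obeys an exact algebraic quantization rule, in every dimension
$n\ge2$ and for symmetries of any order. There is a polynomial $P$, determined by
the symmetry algebra, such that the bound state energies satisfy $P(E,k)=0$ with
$k$ a positive integer. The wave functions of an energy level are polynomial
combinations of a bounded number of gauge factors. The only exceptions are states
annihilated by one fixed nonzero symmetry. These have local density zero when the
spectrum is discrete, and an example shows that they cannot be ruled out. No
separation of variables, ladder operators or closure relations are assumed. For
algebraic coefficients, and up to the exceptional states, this proves the spectral
part of the Tempesta--Turbiner--Winternitz conjecture and a matrix form of the
part concerning wave functions.

\medskip\noindent
\emph{Mathematics Subject Classification:} 81R12; 81U15; 16S32; 33C45
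\end{abstract}

\section{Introduction}

A quantum Hamiltonian $H=-\Delta+V$ on an $n$-dimensional Riemannian manifold is
(maximally) superintegrable if it commutes with $2n-1$ algebraically independent
differential operators, one of which is $H$. The harmonic oscillator and the
hydrogen atom are the oldest examples; see \cite{MPW} for a survey. Much of the
interest in these systems comes from an empirical fact: their spectra can be
written down exactly. Tempesta, Turbiner and Winternitz \cite{TTW01} conjectured
that this is no accident, and that every superintegrable system in Euclidean space
is exactly solvable. In the form given in \cite{MPW}, this means that the bound
state energies can be calculated algebraically, and that the wave functions are
polynomials in suitable variables multiplied by a gauge factor.

A model case is the generic system on the 3-sphere,
\[
H=-\Delta_{S^3}+\sum_{i=1}^4\frac{b_i^2-\frac14}{x_i^2},\qquad
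x_1^2+x_2^2+x_3^2+x_4^2=1 .
\]
Kalnins, Miller and Post \cite{KMP} determined its symmetry algebra and realized
it by difference operators acting on two-variable Wilson polynomials. Requiring
their representation to be finite dimensional quantizes the energy. In the present
sign convention the rule is
\begin{equation}\label{sphere}
E+1-(2k+b_1+b_2+b_3+b_4+1)^2=0,\qquad k=1,2,\dots .
\end{equation}
The wave functions are $\prod_i x_i^{b_i+1/2}$ times orthogonal polynomials on a
simplex. The corresponding representations for the $n$-sphere are treated in
\cite{Iliev}.

The conjecture has been confirmed for many other families. These include second
order systems \cite{TTW01,Dask,RW,Fordy}, deformed oscillators with symmetries of
high order \cite{TTW09,KKM}, and systems built from exceptional polynomials
\cite{PTV}; a recent account is \cite{TLW}. The rule need not be linear in $E$.
For the oscillator on the Darboux~III space it has the form
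$E^2=(a-bE)(k+c)^2$ \cite{BEHRR}. All these confirmations use the explicit form of
the system. One cannot expect to finish the problem in that way, since even second
order systems are difficult to classify \cite{KSV}. To our knowledge the general
results available are asymptotic. For instance, when the classical flow is
periodic the eigenvalues gather in clusters \cite{Wein,CdV}.

In this paper we derive an exact rule of the type \eqref{sphere} from the
definition of superintegrability alone, provided that the coefficients of the
operators are algebraic functions in some coordinate system. This covers the
families just mentioned and the rational Calogero systems. It does not cover
potentials given by Painlev\'e transcendents \cite{Gravel}. The results are
Theorems~\ref{main} and~\ref{density}. In Section~\ref{concl} we say exactly how
they fall short of the full conjecture.

The proof studies the reproducing kernel $\Pi(x,y)$ of an eigenspace. Because the
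spectral projection commutes with the symmetries, $\Pi$ satisfies a system of
differential equations whose only parameter is $E$. We show that, after one fixed
symmetry has been applied to $\Pi$, the result satisfies an ordinary differential
equation in each variable. On the other hand $\Pi$ has finite rank. The two facts
together force rational functions of high degree to appear among the wave
functions. The residue theorem expresses these degrees through local exponents,
which are algebraic functions of $E$. This is the source of the integer $k$.

The tools are classical. We use the dimension theory of modules over the Weyl
algebra \cite{Bjork}, elimination by counting dimensions \cite{Zeil}, and degree
bounds from the Fuchs relation \cite{BB,vdPS}. The last of these is known to
produce the spectra of solvable one-dimensional potentials \cite{AMW}. The closest
precedent that we know for deducing solvability from an excess of symmetries is
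the theorem of Braverman, Etingof and Gaitsgory \cite{BEG}, which concerns
commutative rings of operators and generic spectral parameters.

\section{The superintegrable system and its bound states}

Let $M$ be a connected real analytic Riemannian manifold of dimension $n\ge2$, and
let $H=-\Delta+V$ with $V$ real and analytic. We do not assume that $M$ is
complete, so singularities of the potential are simply removed from $M$. Let
$L_1=H,L_2,\dots,L_{2n-1}$ be analytic differential operators on $M$, of any
orders, that commute with $H$. We make two assumptions.
\begin{itemize}
\item[(S)] The $L_i$ are algebraically independent. That is, the ordered monomials
in the $L_i$ are linearly independent. (Symmetrized monomials serve equally well.)
\item[(A)] In some coordinate ball $\Omega\subset M$, with coordinates
$x=(x_1,\dots,x_n)$, the coefficients of the $L_i$ are algebraic functions of $x$.
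\end{itemize}
Condition (S) holds, in particular, if the principal symbols are functionally
independent.

Fix a countable algebraically closed field $\F\subset\C$, stable under complex
conjugation, such that the coefficients in (A) are algebraic over $\F(x)$. The
\emph{symmetry algebra} $\cA$ is the $\F$-algebra generated by the $L_i$ and their
formal adjoints $L_i^\dagger$. The Hamiltonian is central in $\cA$. If $\cA_m$
denotes the span of the products of at most $m$ generators, then (S) gives
\begin{equation}\label{big}
\dim\cA_m\ge \frac{m^{2n-1}}{(2n-1)!}.
\end{equation}
We use (S) only through this inequality.

A \emph{level} of energy $E$ is a nonzero finite dimensional space
$\cS\subset L^2(M)$ of solutions of $H\psi=E\psi$ such that
\begin{equation}\label{level}
L\cS\subset\cS,\qquad
\langle L\psi,\phi\rangle=\langle\psi,L^\dagger\phi\rangle
\qquad (L\in\cA,\ \psi,\phi\in\cS).
\end{equation}
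Thus a level is a space of bound states whose boundary conditions respect the
symmetries. This is what is assumed whenever a spectrum is derived from a symmetry
algebra, and on a closed manifold it holds for every eigenspace. Some such
condition is needed, because the Dirichlet Laplacian of an arbitrary Euclidean
domain satisfies (S) and (A).

By \eqref{level}, a level is an orthogonal sum of irreducible representations of
$\cA$. Given $T\in\cA$, we write
$\cS=\cS^{\rm reg}\oplus\cS^{\rm ex}$, where $\cS^{\rm ex}$ is the sum of the
irreducible summands on which $T$ vanishes and $\cS^{\rm reg}$ is the sum of the
others. The space $\cS^{\rm reg}$ is spanned by $\cA T\cS$. We call the elements
of the two summands \emph{regular} and \emph{exceptional} states.

\begin{theorem}\label{main}
Assume {\rm(S)} and {\rm(A)}. There exist a nonzero symmetry $T\in\cA$, an integer
$r$, and a polynomial $P\in\F[E,k]$ with $P(\,\cdot\,,k)\not\equiv0$ for every
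$k$, such that each level $\cS$ with $T\cS\ne0$ has the following properties.
\begin{itemize}
\item[\rm(a)] Its energy satisfies $P(E,k)=0$ for some positive integer $k$.
\item[\rm(b)] There are at most $r$ meromorphic functions $\varphi_j$ on $\Omega$,
satisfying a first order system $\partial_i\varphi=G_i(x)\varphi$ with rational
matrices $G_i$, such that every regular state in $\cS$ has the form
\[
\psi=\sum_j p_j(x)\,\varphi_j(x),\qquad p_j\in\C[x].
\]
\end{itemize}
Moreover, for any $\nu_0$ one can choose $T$, without changing $r$ or $P$, so that
$T$ annihilates all levels of dimension at most $\nu_0$.
\end{theorem}

The data $T,r,P$ depend only on the operators, and not on the boundary conditions.
If the operators are defined over $\overline{\mathbb Q}$, then (a) shows that the
energies of the regular states are algebraic numbers of bounded degree.

All exceptional states, whatever their energy, satisfy the single equation
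$T\psi=0$. This makes them rare.

\begin{theorem}\label{density}
Assume {\rm(S)} and {\rm(A)}, and let $T\in\cA$ be nonzero. Consider a semibounded
self-adjoint realization of $H$ with discrete spectrum, whose eigenspaces are
levels. Choose an orthonormal eigenbasis $\psi_j$, with energies $E_j$, in which
each $\psi_j$ is regular or exceptional.
\begin{itemize}
\item[\rm(a)] For every nonzero $\chi\in C_c^\infty(M)$,
\[
\lim_{\lambda\to\infty}\
\frac{\sum_{E_j\le\lambda,\ \psi_j\ {\rm regular}}\|\chi\psi_j\|^2}
{\sum_{E_j\le\lambda}\|\chi\psi_j\|^2}=1 .
\]
\item[\rm(b)] The proportion of regular states among the $\psi_j$ with
$E_j\le\lambda$ tends to $1$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $M$ has finite volume and the eigenvalues obey Weyl's law;
\item[\rm(ii)] $M$ is an open cone in Euclidean space with boundary of measure
zero, {\rm(A)} holds in Cartesian coordinates, the realization is the Friedrichs
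extension, $V\ge c|x|^2$ with $c>0$, and $V=O(|x|^2)$ at infinity in some open
subcone.
\end{itemize}
\end{itemize}
\end{theorem}

In this situation the last assertion of Theorem~\ref{main} shows that the
dimensions of the spaces $\cS^{\rm reg}$ are unbounded, while the number of gauge
factors stays at most $r$.

\section{Review of modules over the Weyl algebra}

In Sections 3--5 we work on $\Omega$. By analyticity, restriction to $\Omega$ is
injective on $\cA$ and on every level. We multiply wave functions by the algebraic
function $(\det g)^{1/4}$, where $g$ is the metric, and conjugate the operators
accordingly. Then $L^\dagger$ becomes the complex conjugate of the transpose
$L^t$. Here transposition is the anti-automorphism that fixes functions and sends
$\partial_i$ to $-\partial_i$.

Let $K$ be the field generated over $\F(x)$ by $(\det g)^{1/4}$ and the
coefficients of the generators of $\cA$. It has a finite basis
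$\theta_1=1,\theta_2,\dots,\theta_e$ over $\F(x)$ and is stable under
differentiation. Put
\[
D=K[\partial_1,\dots,\partial_n],\qquad
W=\F[x_1,\dots,x_n][\partial_1,\dots,\partial_n].
\]
Both are simple Noetherian domains, and $\cA\subset D$. Let $\cW$ be the division
ring of fractions of the Weyl algebra $W$. Let $W_m$ be the span of the
$x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le m$, so that
$\dim W_m=O(m^{2n})$. A finitely generated module over a Weyl algebra has
\emph{Bernstein dimension} at most $d$ if the operators of degree at most $m$,
applied to a finite generating set, span a space of dimension $O(m^d)$.

We need the following standard facts. All fields have characteristic zero.
\begin{itemize}
\item[(F1)] A finitely generated domain of polynomial growth satisfies the left
and right Ore conditions, and so has a division ring of fractions
\cite[Chapter~4]{KL}.
\item[(F2)] (Bernstein) A nonzero finitely generated module over the Weyl algebra
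in $n$ variables has Bernstein dimension at least $n$ \cite[Chapter~1]{Bjork}.
\item[(F3)] (Posner) If a domain satisfies a polynomial identity, its division
ring of fractions is finite dimensional over its center \cite[Section~13.6]{MR}.
\item[(F4)] Let $R$ be the Weyl algebra in $d$ variables and $N$ a finitely
generated $R$-module. There is a finite chain $N=N^0\supset N^1\supset\cdots$ of
submodules such that $N^j$ has Bernstein dimension at most $2d-j$ and
$N^j/N^{j+1}$ embeds in $\Ext^j_R(\Ext^j_R(N,R),R)$ \cite[Chapter~2]{Bjork}.
\item[(F5)] Let $R$ be a positively filtered ring with $\gr R$ left and right
Noetherian, and $N$ a module with a good filtration. If
$\Ext^j_{\gr R}(\gr N,\gr R)=0$, then $\Ext^j_R(N,R)=0$ \cite[Chapter~2]{Bjork}.
\end{itemize}

\section{Construction of the equations for the kernel}

Let $\psi_i$ be an orthonormal basis of a level of energy $E_0$, and put
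\[
\Pi(x,y)=\sum_i\psi_i(x)\overline{\psi_i(y)} .
\]
If $L\psi_i=\sum_jc_{ji}\psi_j$, then \eqref{level} gives
$L^t\overline{\psi_j}=\sum_ic_{ji}\overline{\psi_i}$. Hence
\begin{equation}\label{kernel}
H_x\Pi=E_0\Pi,\qquad L_x\Pi=L_y^t\Pi\quad(L\in\cA),
\end{equation}
where a subscript names the variable on which an operator acts. These equations
need not reduce to ordinary differential equations, since the symmetries may have
a large common kernel. We shall show that applying one suitable symmetry to $\Pi$
removes this difficulty. Dimensions in this section are taken over $\F$ unless we
say otherwise.

\subsection{Growth estimates}

For a finite dimensional subspace $B_1\subset D$ containing $1$, let $B_m$ be the
span of the products of $m$ elements of $B_1$. There are a nonzero $f\in\F[x]$ and
an integer $c$ such that
\begin{equation}\label{growth}
B_m\subset\sum_{j=1}^e\theta_jf^{-m}W_{cm},\qquad
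B_m\subset\sum_{j=1}^eW_{cm}f^{-m}\theta_j,\qquad
\dim B_m=O(m^{2n}).
\end{equation}
Indeed, choose $f_0$ so that $\sum_j\F[x,1/f_0]\theta_j$ is a ring, is stable
under differentiation, and contains the coefficients of the elements of $B_1$.
Left multiplication of $\theta_jf_0^{-l}w$, with $w\in W$, by an element of $B_1$
raises $l$ and the degree of $w$ by bounded amounts. This gives the first
inclusion, with $f$ a power of $f_0$. The second follows by applying the first to
$B_1^t$ and transposing.

\begin{lemma}\label{linear}
There is a constant $C$ with the following property. For each $m\ge1$ there are
$w_1,\dots,w_d\in W_m$, with $d\le Cm$, such that every $w\in W_m$ satisfies
$aw\in\sum_i\cA w_i$ for some nonzero $a\in\cA$.
\end{lemma}

\begin{proof}
Take a maximal family in $W_m$ that is left linearly independent over $\cA$. The
sum $\sum_i\cA_mw_i$ is direct, and it lies in $B_{2m}$ for $B_1=\cA_1+W_1$. By
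\eqref{big} and \eqref{growth}, $d\,m^{2n-1}=O(m^{2n})$.
\end{proof}

\subsection{Two properties of the symmetry algebra}

By \eqref{growth} and (F1), $\cA$ has a division ring of fractions $\cQ$. Write
\[
\operatorname{St}_q(X_1,\dots,X_q)
=\sum_{\sigma}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(q)}
\]
for the standard polynomial. The next lemma is the only point in the proof of
Theorem~\ref{main} at which $n\ge2$ is needed.

\begin{lemma}\label{nopi}
For every nonzero $A\in\cA$ and every $q$ there are $b_1,\dots,b_q\in A\cA$ with
$\operatorname{St}_q(b_1,\dots,b_q)\neq0$.
\end{lemma}

\begin{proof}
Otherwise the domain $\F+A\cA$ satisfies the identity
$\operatorname{St}_q([X_1,Y_1],\dots,[X_q,Y_q])=0$. Its ring of fractions is
$\cQ$, because $L=A^{-1}(AL)$. By (F3), $\cQ$ is finite dimensional over its
center $Z$. Now $\cQ\otimes_\cA D$ is a right module over the Weyl algebra
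$Z\otimes_\F W$, and its element $1\otimes1$ is nonzero since $D$ is a domain. By
Lemma~\ref{linear}, the $Z$-span of $1\otimes W_m$ has dimension $O(m)$ over $Z$.
This contradicts (F2).
\end{proof}

\begin{lemma}\label{ideal}
If $J$ is a nonzero left ideal of $D$ with $J\cA\subset J$, then $J\cap\cA\ne0$.
\end{lemma}

\begin{proof}
Fix a nonzero $s\in J$, and let $B_1$ be spanned by $s$, $W_1$, $\cA_1$ and the
$\theta_j$. Suppose that $v_1,\dots,v_d\in D$ are right linearly independent over
$\cA$ modulo $J$. Left multiplication of all the $v_i$ by a nonzero polynomial
preserves this property, so we may assume that they lie in some $B_{m_0}$. The
subspace $\sum_iv_i\cA_{m-m_0}$ of $B_m$ meets $J$ in zero, whereas
$B_{m-1}s\subset B_m\cap J$. Therefore
\[
d\,\dim\cA_{m-m_0}\le\dim B_m-\dim B_{m-1}\qquad(m>m_0).
\]
Sum over $m\le m_1$ and let $m_1\to\infty$. By \eqref{big} and \eqref{growth}, $d$
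is bounded by a constant depending only on $B_1$.

We may thus take the family $v_1,\dots,v_d$ to be maximal. By the left Ore
condition in $D$, there is a nonzero $s'\in D$ with $s'v_i\in Ds\subset J$ for all
$i$. For any $v\in D$, maximality gives a nonzero $a\in\cA$ with
$va\in\sum_iv_i\cA+J$, and then $s'va\in J$. Since $D$ is simple, we can write
$1=\sum_lX_ls'Y_l$. Choose nonzero $a_l\in\cA$ with $s'Y_la_l\in J$, and let
$a\in\cA$ be a nonzero common right multiple of the $a_l$. Then
$a=\sum_lX_ls'Y_la\in J$.
\end{proof}

\subsection{Completion of the construction}

The formal consequences of the equations $L_x\Pi=L^t_y\Pi$ are described by the
$D$-bimodule $D\otimes_\cA D$. For every solution of \eqref{kernel} the map
\begin{equation}\label{ev}
X\otimes Y\longmapsto X_xY_y^t\,\Pi
\end{equation}
is well defined on this bimodule.

\begin{proposition}\label{small}
There is a nonzero $A\in\cA$ such that, for every $B_1$, the span of
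$B_mA\otimes B_m$ in $D\otimes_\cA D$ has dimension $O(m^{2n+1})$.
\end{proposition}

\begin{proof}
Let $J$ be the set of $s\in D$ such that $B_ms\otimes B_m$ spans a space of
dimension $O(m^{2n+1})$ for every $B_1$. It is a left ideal. Also
$J\cA\subset J$, because $sL\otimes Y=s\otimes LY$. By Lemma~\ref{ideal} it
suffices to prove that $J\ne0$.

Let $R=W\otimes_\F W^{\rm op}$. This is a Weyl algebra in $2n$ variables, and it
acts on $D\otimes_\cA D$. By \eqref{growth}, $s$ belongs to $J$ as soon as
$R(s\otimes1)$ has Bernstein dimension at most $2n+1$. Put $N=R(1\otimes1)$. We
localize at the nonzero elements of the first factor $W$, and denote this
localization by a prime. Thus $R'=\cW\otimes_\F W^{\rm op}$, and by exactness
\[
N'\subset D'\otimes_\cA D,\qquad D'=\cW\otimes_WD .
\]
Since $D=\bigoplus_j\F(x)[\partial]\,\theta_j$, the space $D'$ has dimension $e$
over $\cW$. Right multiplication by a nonzero element of $D$ is an injective
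$\cW$-linear map of $D'$, and so it is bijective.

Let $w_1,\dots,w_d$ be as in Lemma~\ref{linear}, and let $w\in W_m$ satisfy
$aw=\sum_ia_iw_i$ with $a\neq0$. Write $1=va$ in $D'$. Then
\[
1\otimes w=v\otimes aw=\sum_i va_i\otimes w_i .
\]
Hence the $\cW$-span of $1\otimes W_m$ has dimension at most $eCm$ over $\cW$.

Filter $R'$ by the subspaces $\cW\otimes W_m^{\rm op}$. Then $\gr R'$ is a
polynomial ring over $\cW$ in $2n$ central variables, and we have just shown that
$\gr N'$ has growth at most $1$ in the sense of Appendix~\ref{appB}.
Lemma~\ref{ext} and (F5) give
\[
\Ext^j_{R'}(N',R')=0,\qquad j<2n-1 .
\]
The ring $R'$ is flat over $R$ on both sides, and finitely generated $R$-modules
have resolutions by free modules of finite rank. So localization commutes with
$\Ext^j_R(\,\cdot\,,R)$ on finitely generated left and right modules. It follows
that $\Ext^j_R(\Ext^j_R(N,R),R)$ localizes to zero for $j<2n-1$. By (F4), so does
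$N/N^{2n-1}$. This means that $s\otimes1\in N^{2n-1}$ for some nonzero $s\in W$.
Finally $N^{2n-1}$ has Bernstein dimension at most $4n-(2n-1)=2n+1$, so $s\in J$.
\end{proof}

We fix this $A$ from now on.

\begin{proposition}\label{odes}
Let $t$ be one of the $2n$ variables $x_i,y_i$, and let $\gamma$ be a multi-index
in these variables. There is a nonzero operator
$\cL_{\gamma,t}\in\F[E,x,y][\partial_t]$ such that, for every $E_0$ and every
analytic solution $\Pi$ of \eqref{kernel}, the function $u=A_x\Pi$ satisfies
\begin{equation}\label{ode}
\cL_{\gamma,t}(E_0,x,y,\partial_t)\,\partial^\gamma u=0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the $(m+1)^{2n+2}$ monomials $E^lx^\alpha y^\beta\partial_t^j$ in which
every exponent is at most $m$. Write
$x^\alpha y^\beta\partial_t^j\partial^\gamma=X_xY_y^t$ with $X,Y\in W$, and attach
to the monomial the element $XH^lA\otimes Y$. Under \eqref{ev} this element goes
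to $E_0^lx^\alpha y^\beta\partial_t^j\partial^\gamma u$. By
Proposition~\ref{small} all these elements lie in a space of dimension
$O(m^{2n+1})$. For large $m$ there is therefore a nontrivial linear relation among
them, and its coefficients define $\cL_{\gamma,t}$.
\end{proof}

\section{The wave functions and the quantization of the energy}

We now use the fact that the kernel of a level has finite rank. The proof involves
finitely many nonzero polynomials over $\F$ in $E$ and other variables, all
independent of the level. They are the leading coefficients of the operators
$\cL_{\gamma,t}$ with $\gamma\in I$, of the operators $\cR$, and of the polynomial
$\Phi$, where $I$, $\cR$ and $\Phi$ are defined below. Let $\cE\subset\F$ be the
finite set of values of $E$ at which one of these polynomials vanishes identically
in its other variables.

Let $\cS$ be a level of energy $E_0\notin\cE$, with $\nu=\dim A\cS>0$. We can
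write
\begin{equation}\label{rank}
u(x,y)=A_x\Pi=\sum_{i=1}^\nu\xi_i(x)\,\eta_i(y),
\end{equation}
where the $\xi_i$ form a basis of $A\cS$ and the $\eta_i$ are linearly independent
analytic functions.

\subsection{The gauge factors}

Let $I$ be the set of multi-indices $\gamma$ such that $\gamma_t$ is less than the
order of $\cL_{0,t}$ for each of the $2n$ variables $t$. Put $r_0=|I|$. By
\eqref{ode} and induction on the total order, every derivative of $u$ is a linear
combination of the $\partial^\gamma u$ with $\gamma\in I$. The coefficients are
rational functions whose denominators are products of leading coefficients of the
$\cL_{0,t}$.

Choose a point $y^0\in\Omega$ whose coordinates are algebraically independent over
the countable field $\F(E_0)$. The denominators do not vanish identically in $x$
at $y=y^0$. Since the $\eta_i$ are analytic and linearly independent, the
functions $\partial_y^\beta u(\,\cdot\,,y^0)$ span $A\cS$. Let $U$ be the
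$\C(x)$-span of all derivatives of all elements of $A\cS$. We conclude that
\begin{equation}\label{U}
U=\sum_{\gamma\in I}\C(x)\,\partial^\gamma u(\,\cdot\,,y^0),\qquad
\rho:=\dim_{\C(x)}U\le r_0 .
\end{equation}

The space $\sum_j\theta_jU$ has dimension at most $r=er_0$ over $\C(x)$. It is
stable under $D$, so it contains $\cA A\cS$. Take a basis of this space, and
divide it by a common denominator of the coordinates of the elements of
$\cA A\cS$. We obtain functions $\varphi_j$ that satisfy a first order system with
rational coefficients, and
\begin{equation}\label{gauge}
\cA A\cS\subset\sum_j\C[x]\,\varphi_j .
\end{equation}
Since $(\det g)^{1/4}\in K$, the same argument applies to the wave functions in
their original normalization.

\subsection{A rational function of high degree}

Choose a basis $v_1,\dots,v_\rho$ of $U$ among the functions in \eqref{U}. The
$j$th coordinates of the elements of $A\cS$ form a finite dimensional space of
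rational functions. When this space is nonzero, write it as $h_j\Lambda_j$, where
$h_j\in\C(x)$ and $\Lambda_j$ is a space of polynomials with no common factor. Let
$\delta$ be the largest degree, in any single variable, of an element of any
$\Lambda_j$. Then
\begin{equation}\label{nudelta}
\nu\le r_0(\delta+1)^n .
\end{equation}
Fix an index $j$ and a variable $t=x_l$ for which $\delta$ is attained, and write
$\hat x$ for the other $n-1$ coordinates of $x$.

The $j$th coordinate of $u(\,\cdot\,,y)$ is $h_j\,p(\,\cdot\,,y)$, where
$p(x,y)=\sum_ip_i(x)\eta_i(y)$ and the $p_i$ span $\Lambda_j$. As the $\eta_i$ are
linearly independent, $p(\,\cdot\,,y)$ lies outside any given proper subspace of
$\Lambda_j$ for $y$ in a dense open set. So we can choose $y^1$ such that
$p(\,\cdot\,,y^1)$ has degree $\delta$ in $t$. We can then choose $y^2$ such that
$p(\,\cdot\,,y^2)$ is nonzero and is divisible by none of the irreducible factors
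of $p(\,\cdot\,,y^1)$. The rational function
\[
h(x)=p(x,y^1)/p(x,y^2)
\]
has degree $\delta$ in $t$. For $i=1,2$, let $\omega_i\in\bigwedge^\rho U$ be
obtained from $v_1\wedge\dots\wedge v_\rho$ by replacing $v_j$ with
$u(\,\cdot\,,y^i)$. The space $\bigwedge^\rho U$ is one-dimensional over $\C(x)$,
and $\partial_t$ acts on it by the Leibniz rule. Hence
\begin{equation}\label{omega}
\omega_1=h\,\omega_2\ne0,\qquad
\partial_t\omega_i=f_i\,\omega_i,\qquad
f_1-f_2=\frac{\partial_th}{h},
\end{equation}
with $f_1,f_2\in\C(x)$.

Finally we choose a numerical value $\hat x^0$ of $\hat x$ at which $f_1$, $f_2$
and $h$ specialize to rational functions of $t$, with $h$ still nonzero of degree
$\delta$. Each of $y^1,y^2,\hat x^0$ is restricted only to a nonempty open set. We
may therefore arrange that all the coordinates of
\[
z_0=(y^0,y^1,y^2,\hat x^0)
\]
are algebraically independent over $\F(E_0)$.

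\subsection{The quantum number}

We first obtain equations for $\omega_1,\omega_2$ that do not depend on the level.
Regard $z=(y^0,y^1,y^2,\hat x)$ as a list of indeterminates. Consider a formal
product of at most $r_0$ unknown functions of $t$, each subject to an equation
with operator $\cL_{\gamma,t}(E,x,y^i,\partial_t)$, where $\gamma\in I$ and
$i\in\{0,1,2\}$. The Leibniz rule and these equations express all derivatives of
the product through finitely many products of derivatives, with coefficients in
$\F(E,z,t)$. So the product is annihilated by a nonzero operator
\[
\cR\in\F[E,z,t][\partial_t].
\]
The calculation divides only by leading coefficients of the $\cL_{\gamma,t}$, and
it applies equally to exterior products. There are finitely many choices of $t$
and of the product, and we fix one $\cR$ for each. Then $\omega_i$ is annihilated
by one of these operators, say $\cR_i$, with $E$ and $y^0,y^1,y^2$ given their
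chosen values. This is a polynomial identity in $f_i$ and its derivatives, so it
remains true at $\hat x=\hat x^0$. Thus
\begin{equation}\label{hyper}
\cR_i(E_0,z_0,t,\partial_t)\,\exp\!\int\! f_i\,dt=0,\qquad i=1,2 .
\end{equation}

Apply Lemma~\ref{residues} to each $\cR$, and let $\Phi(E,z,\alpha)$ be the
product of the resulting polynomials. Let $\alpha_1,\alpha_2,\dots$ be the roots
of $\Phi$ in an algebraic closure of $\F(E,z)$. Fix $C_0\ge2$ larger than twice
the degree in $t$ of the leading coefficient of every $\cR$. The product
\[
\prod\Bigl(k-\sum_im_i\alpha_i\Bigr),
\qquad\text{taken over } m_i\in\Z \text{ with } \sum_i|m_i|\le C_0,
\]
is symmetric in the roots. After multiplication by a power of the leading
coefficient of $\Phi$ in $\alpha$, it becomes a nonzero polynomial
$\Psi\in\F[E,z,k]$. Expand $\Psi$ in monomials in $z$, and let $P_0\in\F[E,k]$ be
one of the nonzero coefficients. None of these choices depends on the level.

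\begin{proposition}\label{quant}
There is a constant $C_1$ with the following property. If a level $\cS$ has energy
$E_0\notin\cE$ and $\nu=\dim A\cS>r_0$, then there is a positive integer $k$ with
\[
P_0(E_0,k)=0,\qquad \nu\le C_1k^n .
\]
\end{proposition}

\begin{proof}
By \eqref{nudelta}, $\delta\ge1$. Let $\Sigma\subset\mathbb P^1$ consist of
$\infty$ and the zeros of the leading coefficients of the two operators in
\eqref{hyper}. Then $|\Sigma|\le C_0$. Let $a_i(\tau)$ be the residue of $f_i\,dt$
at $\tau$. By Lemma~\ref{residues} these residues are roots of
$\Phi(E_0,z_0,\,\cdot\,)$, and they are nonnegative integers for
$\tau\notin\Sigma$. By \eqref{omega}, the order of $h$ at $\tau$ is
$a_1(\tau)-a_2(\tau)$. Counting the zeros of $h$ gives
\[
\delta\le\sum_{\tau\notin\Sigma}a_1(\tau)
+\sum_{\tau\in\Sigma}\max\{a_1(\tau)-a_2(\tau),0\}.
\]
By the residue theorem the first sum equals $-\sum_{\tau\in\Sigma}a_1(\tau)$. Let
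$k$ be the largest of the integers
\[
-\sum_{\tau\in\Sigma}a_1(\tau),\qquad a_1(\tau)-a_2(\tau)\quad(\tau\in\Sigma).
\]
Then $\delta\le(C_0+1)k$. So $k\ge1$, and \eqref{nudelta} gives the bound on
$\nu$.

The leading coefficient of $\Phi$ does not vanish at $(E_0,z_0)$. By the
construction of $\Psi$ we therefore have $\Psi(E_0,z_0,k)=0$. The coordinates of
$z_0$ are algebraically independent over $\F(E_0)$, and $k$ is an integer. Hence
$\Psi(E_0,z,k)$ vanishes identically in $z$, and in particular $P_0(E_0,k)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Write $P_0(E,k)=p_0(k)P(E,k)$, where $P$ has no nonconstant factor depending on
$k$ alone. Take any $\nu_0\ge r_0$ such that $\nu_0\ge C_1k^n$ for every positive
integer root $k$ of $p_0$. Put $q=\nu_0^2+1$, choose $b_1,\dots,b_q\in A\cA$ by
Lemma~\ref{nopi}, and set
\[
T=\operatorname{St}_q(b_1,\dots,b_q)\,A\prod_{c\in\cE}(H-c).
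\]
This is a nonzero element of $\cA$, because $\cA$ is a domain.

For any level $\cS$, the $b_i$ preserve $A\cS$. If $\dim A\cS\le\nu_0$, their
restrictions to $A\cS$ are linearly dependent. Since $\operatorname{St}_q$ is
multilinear and alternating, it follows that $T\cS=0$. This proves the last
assertion of the theorem.

Now suppose that $T\cS\ne0$. Then $E_0\notin\cE$ and $\dim A\cS>\nu_0$. The
integer $k$ given by Proposition~\ref{quant} is therefore not a root of $p_0$, so
$P(E_0,k)=0$. This proves (a). The space $\cS^{\rm reg}$ is spanned by
$\cA T\cS\subset\cA A\cS$, so (b) follows from \eqref{gauge}. \qed

\section{The exceptional states}

\subsection{Proof of Theorem~\ref{density}}

We use the standard semiclassical calculus \cite{Zworski}. Now $h$ denotes the
semiclassical parameter. For any orthonormal family $\psi_j$, the sum
$\sum_j\|B\psi_j\|^2$ is at most the square of the Hilbert--Schmidt norm of $B$.
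In particular, on $\R^n$,
\begin{equation}\label{HS}
\sum_j\|\Op_h(b)\psi_j\|^2\le(2\pi h)^{-n}\|b\|_{L^2}^2 .
\end{equation}

(a) By the local Weyl law, which holds for every semibounded self-adjoint
realization \cite{Horm},
\begin{equation}\label{weyl}
\sum_{E_j\le\lambda}\|\chi\psi_j\|^2\sim c_n\lambda^{n/2}\int_M|\chi|^2,
\qquad c_n>0 .
\end{equation}
We must show that the exceptional states contribute $o(\lambda^{n/2})$. By a
partition of unity we may assume that $\chi$ is supported in a chart. Let $\chi_1$
be a cutoff in that chart equal to $1$ near the support of $\chi$. Put
$h=\lambda^{-1/2}$. The principal symbol $\sigma$ of $T$ is analytic and nonzero,
so its zero set has measure zero. Given $\varepsilon>0$ and $\kappa>1$, we can
therefore write
\[
\chi(x)=b_1(x,\xi)+b_2(x,\xi)+b_3(x,\xi).
\]
Here $b_3$ is $\chi$ times a cutoff to $|\xi|\ge\kappa$, the symbols $b_1,b_2$ are
smooth with compact support, $\|b_1\|_{L^2}\le\varepsilon$, and $\sigma\ne0$ on
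the support of $b_2$. The elliptic parametrix construction gives
\[
\Op_h(b_2)\chi_1\equiv B\chi_1T,\qquad
\Op_h(b_3)\chi_1\equiv\Op_h(b_4)\chi_1(h^2H)^n,
\]
modulo operators of Hilbert--Schmidt norm $O(h^\infty)$, where
$\|b_4\|_{L^2}^2\le C\kappa^{-3n}+o(1)$. Apply these identities to the exceptional
$\psi_j$ with $E_j\le\lambda$. They satisfy $T\psi_j=0$, and $|h^2E_j|\le1$ for
large $\lambda$. By \eqref{HS},
\[
\limsup_{\lambda\to\infty}\ \lambda^{-n/2}
\sum_{E_j\le\lambda,\ \psi_j\ {\rm exceptional}}\|\chi\psi_j\|^2
\le C(\varepsilon^2+\kappa^{-3n}),
\]
with $C$ independent of $\varepsilon$ and $\kappa$. This proves (a).

(b) In case (i) take $0\le\chi\le1$. By (a) and \eqref{weyl}, the number of
regular states with $E_j\le\lambda$ is at least
$(c_n\int\chi^2-o(1))\lambda^{n/2}$. Let $\chi$ increase to $1$ and compare with
Weyl's law.

In case (ii) there are at least $c'\lambda^n$ eigenvalues below $\lambda$, with
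$c'>0$. This follows by Dirichlet bracketing on a cube, of side proportional to
$\sqrt\lambda$, on which $V\le\lambda/2$. We show that only $o(\lambda^n)$ of the
corresponding states are exceptional.

Right multiplication by $T$ is bijective on the space $D'$ in the proof of
Proposition~\ref{small}. Hence $\cW\otimes_W(D/DT)=0$, and $DT$ contains a nonzero
operator $T_1\in W$. By analyticity $T_1$ annihilates the exceptional states on
all of $M$. Put $h=1/\lambda$. For $E_j\le\lambda$ let
$\tilde\psi_j(x)=\lambda^{n/4}\psi_j(\sqrt\lambda\,x)$, extended by zero to
$\R^n$. These functions are orthonormal and satisfy
\[
\|h\nabla\tilde\psi_j\|^2+c\,\|\,|x|\tilde\psi_j\|^2\le1 .
\]
So there is a fixed $b\in C_c^\infty(\R^{2n})$ with
$\|\Op_h(b)\tilde\psi_j\|\ge\frac12$ for all of them. After the rescaling, $T_1$
is proportional to a semiclassical operator with symbol $\sigma_1+O(h^{1/2})$,
where $\sigma_1$ is a nonzero polynomial in $(x,\xi)$. Write $b=b_1+b_2$, with
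$\|b_1\|_{L^2}\le\varepsilon$ and $b_2$ supported in $\{x\in M,\ \sigma_1\ne0\}$.
For exceptional states, ellipticity gives $\|\Op_h(b_2)\tilde\psi_j\|=o(1)$
uniformly in $j$. Thus $\|\Op_h(b_1)\tilde\psi_j\|\ge\frac14$ for large $\lambda$.
By \eqref{HS} there are at most $16\varepsilon^2(\lambda/2\pi)^n$ such states.
Since $\varepsilon$ is arbitrary, the proof is complete. \qed

\subsection{An example}\label{example}

The condition $T\cS\neq0$ cannot be dropped from Theorem~\ref{main}. Let
$M=\R^3\setminus\{0\}$ and $H=-\Delta+|x|^2$. Let $J_1,J_2,J_3$ be the angular
momenta, and put $\Lambda=J_1^2+J_2^2+J_3^2$. The operators
\[
H,\qquad\Lambda^2,\qquad\Lambda J_1\Lambda,\qquad\Lambda J_2\Lambda,\qquad
\Lambda(\partial_3^2-x_3^2)\Lambda
\]
commute with $H$ and have functionally independent principal symbols, so (S) and
(A) hold.

For every real $E$, the radial solution of $H\psi=E\psi$ that decays at infinity
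is $O(1/|x|)$ at the origin, and so is square integrable. It is annihilated by
$\Lambda$, so it spans a level. Thus every real number is the energy of a level,
while $P(E,k)=0$ has only countably many solutions with $k\in\Z$. These radial
functions are the $s$-wave eigenstates of the oscillator with a point interaction
at the origin. The interaction leaves the states of nonzero angular momentum
unchanged, and their energies still obey $E=2k+3$.

\section{Conclusions and discussion}\label{concl}

The quantization rule \eqref{sphere}, obtained in \cite{KMP} from an explicit
model, is an instance of a general law. For operators with algebraic coefficients,
the existence of $2n-1$ independent symmetries forces the energy of every regular
state to be an algebraic function of one integer. The proof also gives this
integer a meaning. By Proposition~\ref{quant} and its proof, it bounds, up to a
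constant factor, the degrees of the polynomials in the spaces $\Lambda_j$.

Theorem~\ref{main} does not require the bound states to be complete, so it applies
to systems of Coulomb type, although Theorem~\ref{density} does not.
Proposition~\ref{odes} does not require the kernel to have finite rank. It applies
to any solution of \eqref{kernel}, for example to a Green function that commutes
with the symmetries, away from the diagonal.

Three points separate our results from the strongest form of the conjecture.
First, we assume (A). It enters in the growth estimates and in the use of the
residue theorem, and we have no substitute for the latter when the potential
involves Painlev\'e transcendents. Second, we obtain at most $r$ gauge factors for
each level. We have not proved that a single factor suffices after an algebraic
change of variables, nor that $H$ preserves a flag of polynomial spaces. The
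factors must in any case be allowed to depend on the level, as the hydrogen atom
shows. Third, $P(E,k)=0$ is a necessary condition, and it applies to the regular
states. Which of its solutions occur depends on the boundary conditions. By
Section~\ref{example}, so does the solvability of the exceptional part of the
spectrum.

\appendix

\section{Residues of exponential solutions}\label{appA}

The following is a version with parameters of the local step in the classical
search for exponential solutions \cite[Chapter~4]{vdPS}.

\begin{lemma}\label{residues}
Let $\cR\in\F[\mu,t][\partial_t]$ have order $d$ and leading coefficient
$\ell(\mu,t)\neq0$, where $\mu$ is a finite list of parameters. There is a nonzero
$\Phi\in\F[\mu,\alpha]$ with the following property. Suppose that $\mu_0$ is a
complex value of $\mu$ with $\ell(\mu_0,\,\cdot\,)\not\equiv0$, that $f\in\C(t)$,
and that $\exp\int f\,dt$ is annihilated by $\cR(\mu_0)$. Then every residue of
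$f\,dt$ on $\mathbb P^1$ is a root of $\Phi(\mu_0,\,\cdot\,)$. At finite points
where $\ell(\mu_0,\,\cdot\,)\ne0$, the residue belongs to $\{0,1,\dots,d-1\}$.
\end{lemma}

\begin{proof}
At a finite point where $\ell\ne0$, a nonzero solution is holomorphic and vanishes
to order less than $d$. This order is the residue. We include the factor
$\alpha(\alpha-1)\cdots(\alpha-d+1)$ in $\Phi$.

Let $\tau$ be $\infty$ or a zero of $\ell(\mu_0,\,\cdot\,)$. Put $s=1/t$ or
$s=t-\tau$ respectively, and $\vartheta=s\,d/ds$. After multiplication by a power
of $s$ the operator is $\sum_{j=0}^dc_j(s)\vartheta^j$, where $c_d\ne0$ and the
$c_j$ are polynomials whose degrees are at most a constant $m$ depending only on
$\cR$. Write
\[
f\,dt=(\pi+O(s))\,\frac{ds}{s},\qquad\pi\in\C[s^{-1}].
\]
The residue is the constant term of $\pi$. The degree of $\pi$ in $s^{-1}$ is at
most $m$. Otherwise, on substituting the solution and dividing by it, the term
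with $j=d$ would have strictly lower order at $s=0$ than all the others.

For an arbitrary $\pi\in\C[s^{-1}]$ expand
\[
\sum_jc_j(s)(\vartheta+\pi)^j=\sum_is^iq_i(\vartheta),
\]
and let $q_\pi$ be the first nonzero $q_i$, that is, the indicial polynomial. When
$\pi$ comes from $f$, this operator annihilates a power series $1+O(s)$, so
$q_\pi(0)=0$.

For fixed $\mu_0$ and $\tau$, only finitely many $\pi$ satisfy $q_\pi(0)=0$. To
see this, apply the method of Frobenius at the largest integer root of $q_\pi$. It
gives a formal solution of $\cR(\mu_0)$ equal to $\exp\int\pi\,ds/s$ times a
nonzero power series. Such solutions are linearly independent for distinct classes
of $\pi$ modulo $\Z$, so at most $d$ classes occur. Each class contains only
finitely many admissible $\pi$, since $q_{\pi+l}(0)=q_\pi(l)$ for $l\in\Z$.

The set of triples $(\mu_0,\tau,\pi)$, with $\mu_0$ and $\tau$ as above,
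$\deg\pi\le m$ and $q_\pi(0)=0$, is constructible and defined over $\F$. Its
projection to the parameter space has finite fibers, so its dimension is at most
the number of parameters. Its image under the map that records $\mu_0$ and the
constant term of $\pi$ therefore lies in a hypersurface defined over $\F$. An
equation of this hypersurface is the remaining factor of $\Phi$.
\end{proof}

\section{A vanishing lemma for graded modules}\label{appB}

Let $\Gamma=\cW[\zeta_1,\dots,\zeta_d]$ be a polynomial ring in central variables
of degree one over a division ring $\cW$. If $N\neq0$ is a finitely generated
graded $\Gamma$-module, the usual proof of the Hilbert--Serre theorem shows that
$\sum_{i\le m}\dim_\cW N_i$ is a polynomial in $m$ for large $m$. We call its
degree the \emph{growth} of $N$. The next lemma is well known over a field. We
give the proof because $\cW$ is infinite dimensional over its center.

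\begin{lemma}\label{ext}
If $N$ has growth at most $g$, where $g\ge0$, then $\Ext^j_\Gamma(N,\Gamma)=0$ for
$j<d-g$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Put $\zeta=\zeta_d$. If
$\zeta N=0$, the claim follows from the Rees isomorphism
\[
\Ext^j_\Gamma(N,\Gamma)\cong\Ext^{j-1}_{\Gamma/\zeta\Gamma}(N,\Gamma/\zeta\Gamma).
\]
In general the $\zeta$-torsion submodule of $N$ has a finite filtration whose
quotients are annihilated by $\zeta$. We may therefore assume that $N\ne0$ and
that $\zeta$ is injective on $N$. Then $g\ge1$, and $N/\zeta N$ has growth at most
$g-1$. In the exact sequence
\[
\Ext^j_\Gamma(N,\Gamma)\xrightarrow{\ \zeta\ }\Ext^j_\Gamma(N,\Gamma)
\longrightarrow\Ext^{j+1}_\Gamma(N/\zeta N,\Gamma)
\]
the last term vanishes for $j<d-g$, by the case already treated. So $\zeta$ acts
surjectively on the finitely generated graded module $\Ext^j_\Gamma(N,\Gamma)$,
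which must be zero.
\end{proof}

\end{document}
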